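\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A short proof of the removal lemma for linear configurations\\ in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vena proved a removal lemma for arbitrary systems of homomorphisms over finite abelian groups, by means of a long reduction to the removal lemma for hypergraphs. We give a reduction that takes about a page. The vertex classes of our hypergraph are the group of solutions and the kernels of its coordinate projections, and a choice of one vertex from each class represents the sum of the chosen vertices. The argument uses neither matrices nor the structure of abelian groups. It applies to all finite groups and to all compact groups, and the compact case answers a question of Vena.
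\end{abstract}

\section{Introduction}\label{s.intro}

The Triangle Removal Lemma, which originates in the work of Ruzsa and Szemer\'edi \cite{RS}, says that if a graph on $n$ vertices has $o(n^3)$ triangles, then some set of $o(n^2)$ edges meets all of them. It implies Roth's theorem on $3$-term arithmetic progressions. Frankl and R\"odl \cite{FR} and Solymosi \cite{Sol} explained how an analogue for hypergraphs would give Szemer\'edi's theorem and its multidimensional version. That analogue was proved by Gowers \cite{Gow} and by Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk}. We use it in the formulation of Tao \cite{Tao}.

\subsection{Arithmetic removal lemmas}

An arithmetic removal lemma asserts that, when sets $X_1,\dots,X_m$ support few solutions of a linear system, all these solutions can be destroyed by deleting few elements from each set. The first one is due to Green \cite{Gre} and concerns a single equation in a finite abelian group. Kr\'al', Serra and Vena \cite{KSV1} deduced it from graph removal and extended it to non-abelian groups. Systems over finite fields were settled by Shapira \cite{Sha} and, independently, by Kr\'al', Serra and Vena \cite{KSV2}. The latter authors then treated integer matrices over a finite abelian group $G$, assuming that the greatest common divisor of the maximal minors, called the determinantal, is coprime to $|G|$ \cite{KSV3}.

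Vena \cite{Ven} obtained the general statement, Theorem~\ref{t.vena} below. It allows arbitrary homomorphisms, has no determinantal condition, and measures each deleted set against the set of values that the corresponding variable can take. It has been applied to the counting of configuration-free sets \cite{RSV}.

Among infinite groups, the circle was treated by Candela and Sisask \cite{CS}. Candela, Szegedy and Vena \cite{CSV} covered all compact abelian groups, for integer matrices of determinantal $1$.

\paragraph{Previous combinatorial arguments.}
The proofs in \cite{KSV1,KSV2,KSV3,Sha,Ven} have three steps. The system is first \emph{represented} by a hypergraph whose edges are labelled by group elements. The combinatorial removal lemma is then applied. Finally, a group element is deleted if a sizeable proportion of the edges that it labels have been deleted. Szegedy \cite{Sze} gave this last step a general form in his symmetry preserving removal lemma.

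The difficulty has been to find the representation. In \cite[Sections~3--6]{Ven} the system is lifted to a group $\Z_n^t$, transformed by Smith normal forms, and split into auxiliary systems. These are extended to systems with circular matrices and joined again, and four transfer propositions carry the resulting representation back to the original system. We keep the three steps, and replace this whole construction by Lemma~\ref{l.rep}.

\subsection{Main results}

We write $[a,b]$ for the set of integers from $a$ to $b$. Our main purpose is to give a short proof of the following result.

\begin{theorem}[Removal lemma for linear systems, Theorem~2 in \cite{Ven}]\label{t.vena}
For every positive integer $m$ and every $\varepsilon>0$ there is a $\delta=\delta(m,\varepsilon)>0$ with the following property. Let $G$ be a finite abelian group, $A:G^m\to G^k$ a homomorphism, and $\mathbf b\in G^k$. Put $T=A^{-1}(\mathbf b)$, and let $T_i$ be the projection of $T$ to the $i$-th coordinate. If $X_1,\dots,X_m\subseteq G$ satisfy
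\[
|T\cap (X_1\times\dots\times X_m)|<\delta|T|,
\]
then there are sets $X_i'\subseteq X_i\cap T_i$ with $|X_i'|<\varepsilon|T_i|$ such that $T\cap\prod_{i=1}^m(X_i\setminus X_i')=\emptyset$. Moreover, they can be chosen so that $X_i'=\emptyset$ for all $i$ with $X_i\supseteq T_i$.
\end{theorem}

The equations play no part in our argument. It sees only the group $\ker A$ and its $m$ coordinate projections, and it does not need this group to be commutative.

\begin{theorem}[Removal lemma for homomorphisms of finite groups]\label{t.main}
For every positive integer $m$ and every $\varepsilon>0$ there is a $\delta=\delta(m,\varepsilon)>0$ with the following property. Let $S$ be a finite group. For $i\in[1,m]$, let $\pi_i:S\to S_i$ be a surjective group homomorphism and let $X_i\subseteq S_i$. If
\[
\Big|\bigcap_{i=1}^m\pi_i^{-1}(X_i)\Big|<\delta|S|,
\]
then there are sets $X_i'\subseteq X_i$ with $|X_i'|<\varepsilon|S_i|$ such that $\bigcap_{i=1}^m\pi_i^{-1}(X_i\setminus X_i')=\emptyset$. Moreover, they can be chosen so that $X_i'=\emptyset$ for all $i$ with $X_i=S_i$.
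\end{theorem}

The proof rests on the map
\[
S\times\ker\pi_1\times\dots\times\ker\pi_m\longrightarrow S,\qquad (s,z_1,\dots,z_m)\longmapsto sz_1\cdots z_m .
\]
The condition $\pi_i(sz_1\cdots z_m)\in X_i$ does not involve $z_i$, so it defines a set of edges on the other $m$ coordinates.

This map has familiar relatives. For arithmetic progressions it gives, up to the shift by $s$, the linear forms from the usual deduction of Szemer\'edi's theorem \cite{FR,Sol}. Szegedy used those forms to prove a removal lemma for progressions in abelian groups \cite[Example~2]{Sze}, and his argument is the closest to ours that we know. Shifting by auxiliary variables, each annihilated by some of the forms, is also how Green and Tao put a linear system in normal form \cite[Section~4]{GT}. Our contribution is the observation that, with the full kernels as vertex classes, this one map represents every system.

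In \cite[Section~7]{Ven}, Vena asked for a removal lemma for homomorphisms of compact abelian groups. The same map provides one, again without commutativity. Compact groups are assumed to be Hausdorff, and $\mu_S$ denotes the Haar probability measure of $S$.

\begin{theorem}[Removal lemma for homomorphisms of compact groups]\label{t.compact}
For every positive integer $m$ and every $\varepsilon>0$ there is a $\delta=\delta(m,\varepsilon)>0$ with the following property. For $i\in[1,m]$, let $\pi_i:S\to S_i$ be a continuous surjective homomorphism of compact groups and let $X_i\subseteq S_i$ be a Borel set. If $\mu_S\big(\bigcap_i\pi_i^{-1}(X_i)\big)<\delta$, then there are Borel sets $X_i'\subseteq X_i$ with $\mu_{S_i}(X_i')<\varepsilon$ such that $\bigcap_i\pi_i^{-1}(X_i\setminus X_i')=\emptyset$. Moreover, they can be chosen so that $X_i'=\emptyset$ for all $i$ with $X_i=S_i$.
\end{theorem}

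The case in Vena's question is $S=\ker A$, where $G$ is compact abelian and $A:G^m\to G^k$ is a continuous homomorphism. In particular, \cite[Theorem~1.3]{CSV} holds without the determinantal condition, and its $\delta$ depends on the matrix only through the number of columns.

\subsection{Applications}

The usual argument with constant solutions gives the following counting result. Its abelian case contains the counting version of the multidimensional Szemer\'edi theorem; see \cite[Section~1.3]{Ven}.

\begin{corollary}[Subgroups containing the diagonal]
For every positive integer $m$ and every $\alpha>0$ there is a $c>0$ with the following property. Let $G$ be a finite group and let $S$ be a subgroup of $G^m$ containing $(g,\dots,g)$ for all $g\in G$. Then every $D\subseteq G$ with $|D|\ge\alpha|G|$ satisfies $|S\cap D^m|\ge c|S|$.
\end{corollary}

\begin{proof}
Take $c=\delta(m,\alpha/m)$ from Theorem~\ref{t.main}, and let the $\pi_i:S\to G$ be the coordinate projections. If $|S\cap D^m|<c|S|$, the theorem applied with $X_i=D$ deletes fewer than $\alpha|G|$ elements in total. Some $g\in D$ then lies in no $X_i'$, so $(g,\dots,g)$ survives, a contradiction.
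\end{proof}

\subsection{Outline of the paper}

Section~\ref{s.rep} states the hypergraph removal lemma and constructs the representation. Section~\ref{s.proof} proves Theorems~\ref{t.main} and~\ref{t.vena}. These two sections use no other result from the literature. Section~\ref{s.compact} treats compact groups. In Section~\ref{s.final} we discuss bounds, and show that any proof of Theorem~\ref{t.vena} must use or reprove the hypergraph lemma that we quote.

\section{Representing the system}\label{s.rep}

\subsection{The removal lemma for hypergraphs}

Let $\Omega=V_0\times V_1\times\dots\times V_m$ and let $i\in[1,m]$. An \emph{$i$-line} is a subset of $\Omega$ obtained by letting the coordinate in $V_i$ vary and fixing all the others. An \emph{$i$-cylinder} is a union of $i$-lines. Thus an $i$-line is a possible edge, with one vertex in each class other than $V_i$, and an $i$-cylinder is a set of such edges.

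\begin{theorem}[Removal lemma for partite hypergraphs \cite{Gow,NRS,RSk,Tao}]\label{t.hyp}
For every positive integer $m$ and every $\eta>0$ there is a $\delta_0=\delta_0(m,\eta)>0$ with the following property. Let $V_0,\dots,V_m$ be non-empty finite sets with product $\Omega$, and let $E_i\subseteq\Omega$ be an $i$-cylinder for each $i\in[1,m]$. If $|E_1\cap\dots\cap E_m|<\delta_0|\Omega|$, then there are $i$-cylinders $R_i$ with $|R_i|<\eta|\Omega|$, for $i\in[1,m]$, such that
\[
E_1\cap\dots\cap E_m\subseteq R_1\cup\dots\cup R_m .
\]
\end{theorem}

This is \cite[Theorem~1.13]{Tao} for the $m$-uniform hypergraph on $J=[0,m]$ with edges $e=J\setminus\{i\}$, $i\in[1,m]$. Our $R_i$ is the set denoted there by $E_e\setminus E_e'$. The sizes of the classes $V_j$ are arbitrary.

\subsection{The representation}

Let $S$ and $\pi_1,\dots,\pi_m$ be as in Theorem~\ref{t.main}. Put $K_i=\ker\pi_i$ and $N=|K_1|\cdots|K_m|$, and define
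\[
\Omega=S\times K_1\times\dots\times K_m,\qquad \Phi:\Omega\to S,\qquad \Phi(s,z_1,\dots,z_m)=sz_1\cdots z_m .
\]

\begin{lemma}[Representation by kernels]\label{l.rep}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] Every $x\in S$ has exactly $N$ preimages.
\item[(b)] Every $i$-line is mapped bijectively onto $\pi_i^{-1}(a)$ for some $a\in S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each choice of $z_1,\dots,z_m$ there is exactly one $s$ with $sz_1\cdots z_m=x$, which gives (a). On an $i$-line, $\Phi$ has the form $z_i\mapsto uz_iv$ with $u,v\in S$ fixed. This map is injective. As $K_i$ is normal, its image is $uK_iv=uvK_i=\pi_i^{-1}(\pi_i(uv))$, which gives (b).
\end{proof}

We call the element $a$ in (b) the \emph{label} of the line.

\section{Proof of Theorems~\ref{t.main} and~\ref{t.vena}}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
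We may assume that $\varepsilon\le1$. Take $\delta=\delta_0(m,\varepsilon/m)$, and let $E_i=\Phi^{-1}(\pi_i^{-1}(X_i))$. By Lemma~\ref{l.rep}(b), $E_i$ is the union of the $i$-lines with label in $X_i$. By Lemma~\ref{l.rep}(a),
\[
\Big|\bigcap_i E_i\Big|=N\,\Big|\bigcap_i\pi_i^{-1}(X_i)\Big|<\delta N|S|=\delta|\Omega| .
\]
Theorem~\ref{t.hyp} therefore gives $i$-cylinders $R_i$, with $|R_i|<\varepsilon N|S|/m$, whose union contains $\bigcap_iE_i$.

For $a\in S_i$, let $n_i(a)$ be the number of $i$-lines with label $a$ contained in $R_i$. By Lemma~\ref{l.rep}(b), an $i$-line meets $\Phi^{-1}(x)$ in exactly one point if its label is $\pi_i(x)$, and in no point otherwise. Hence
\begin{equation}\label{e.key}
|R_i\cap\Phi^{-1}(x)|=n_i(\pi_i(x))\qquad\text{for every }x\in S .
\end{equation}
Define
\[
X_i'=\{a\in X_i:\ n_i(a)\ge N/m\}.
\]

\emph{The deleted sets are small.} Summing \eqref{e.key} over the $|X_i'||K_i|$ elements of $\pi_i^{-1}(X_i')$ gives
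\[
|X_i'|\,|K_i|\,N/m\le|R_i|<\varepsilon N|S|/m ,
\]
so $|X_i'|<\varepsilon|S|/|K_i|=\varepsilon|S_i|$.

\emph{No solution survives.} Let $x\in\bigcap_i\pi_i^{-1}(X_i)$. The $N$ points of $\Phi^{-1}(x)$ lie in $\bigcap_iE_i$, so some $R_i$ contains at least $N/m$ of them. By \eqref{e.key}, $\pi_i(x)\in X_i'$ for this $i$.

\emph{Full sets are left intact.} Before running the argument, replace both $S_i$ and $X_i$ by the trivial group, and $\pi_i$ by the trivial homomorphism, for every $i$ with $X_i=S_i$. The $i$-th condition holds for all $x\in S$ both before and after this change. For these indices we obtain $|X_i'|<\varepsilon\le1$, that is, $X_i'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.vena}]
Take $\delta$ from Theorem~\ref{t.main}. The strict inequality in the hypothesis implies that $T$ contains some $\mathbf y=(y_1,\dots,y_m)$. Let $S=\ker A$, let $\pi_i$ be the $i$-th coordinate projection on $S$, and put $S_i=\pi_i(S)$. Then $T=\mathbf y+S$ and $T_i=y_i+S_i$.

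Put $Y_i=(X_i-y_i)\cap S_i$. Translation by $\mathbf y$ maps $\bigcap_i\pi_i^{-1}(Y_i)$ bijectively onto $T\cap\prod_iX_i$, and $Y_i=S_i$ exactly when $X_i\supseteq T_i$. So Theorem~\ref{t.main} applies to the sets $Y_i$. If $Y_i'$ are the sets it provides, then the sets $X_i'=y_i+Y_i'$ have all the required properties.
\end{proof}

The same translation applies to a coset of any subgroup of a product $G_1\times\dots\times G_m$ of finite groups. This gives the removal lemma for subgroups \cite[Theorem~4]{Ven}, without the assumption that the $G_i$ are abelian.

\section{Proof of Theorem~\ref{t.compact}: compact groups}\label{s.compact}

We use the measurable form of Theorem~\ref{t.hyp}, which is \cite[Lemma~2.4]{CSV} with $m+1$ vertex classes and uniformity $m$.\footnote{That lemma assumes uniformity at least $2$. For $m=1$ one takes $\delta_0=\eta$ and $R_1=E_1$.} It says that, for a suitable $\delta_0(m,\eta)>0$, Theorem~\ref{t.hyp} holds for arbitrary probability spaces $V_0,\dots,V_m$. Here the cylinders $E_i$ and $R_i$ belong to the product $\sigma$-algebra, and the product measure $\mu$ replaces $|\cdot|/|\Omega|$. The inclusion $\bigcap_iE_i\subseteq\bigcup_iR_i$ holds with no exceptional null set.

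We equip each compact group with its Baire $\sigma$-algebra, the one generated by the continuous real functions. Continuous maps are Baire measurable. By the Stone--Weierstrass theorem, the Baire $\sigma$-algebra of a finite product of compact spaces is the product of their Baire $\sigma$-algebras.

\begin{proof}[Proof of Theorem~\ref{t.compact}]
Suppose first that the $X_i$ are Baire sets, and take $\delta=\delta_0(m,\varepsilon/m)$. Define $K_i$, $\Omega$, $\Phi$ and $E_i$ as before, and give each factor of $\Omega$ its Haar probability measure. By invariance and uniqueness of Haar measure, $\Phi$ pushes $\mu$ forward to $\mu_S$, and $\pi_i$ pushes $\mu_S$ forward to $\mu_{S_i}$. Thus the $E_i$ are measurable $i$-cylinders with $\mu(\bigcap_iE_i)<\delta$. We obtain measurable $i$-cylinders $R_i$, with $\mu(R_i)<\varepsilon/m$, whose union contains $\bigcap_iE_i$.

For $z\in K_1\times\dots\times K_m$ write $p(z)=z_1\cdots z_m$, and for $x\in S$ put
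\[
f_i(x)=\int_{K_1\times\dots\times K_m}1_{R_i}\big(xp(z)^{-1},z\big)\,dz .
\]
By Fubini's theorem, $f_i$ is Baire measurable and $\int f_i\,d\mu_S=\mu(R_i)<\varepsilon/m$. If $x\in\bigcap_i\pi_i^{-1}(X_i)$, then all the points $(xp(z)^{-1},z)$ lie in $\bigcap_iE_i$, and so
\begin{equation}\label{e.cover}
f_1(x)+\dots+f_m(x)\ge1 .
\end{equation}

We next prove the analogue of \eqref{e.key}. Let $h\in K_i$. In the integral defining $f_i(xh)$, fix the $z_j$ with $j\ne i$, put $v=z_{i+1}\cdots z_m$, and substitute $z_i(vhv^{-1})$ for $z_i$. This is a translation of $K_i$, and it turns $p(z)$ into $p(z)h$. Since $1_{R_i}$ does not depend on the coordinate in $K_i$, we get $f_i(xh)=f_i(x)$. Hence $f_i=g_i\circ\pi_i$ for a function $g_i$ on $S_i$.

The function $g_i$ is Baire measurable. Indeed, for a bounded Baire function $f$ on $S$, consider the function $\pi_i(x)\mapsto\int_{K_i}f(xh)\,dh$ on $S_i$. It is continuous when $f$ is continuous, because $\pi_i$ is a quotient map. By the monotone class theorem it is Baire measurable for every such $f$, and for $f=f_i$ it equals $g_i$.

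Now put $X_i'=\{a\in X_i:g_i(a)\ge1/m\}$. Markov's inequality gives $\mu_{S_i}(X_i')\le m\int f_i\,d\mu_S<\varepsilon$, and \eqref{e.cover} shows that $\bigcap_i\pi_i^{-1}(X_i\setminus X_i')=\emptyset$.

For Borel sets, let $\delta_1$ be the constant just found for $m$ and $\varepsilon/2$, and take $\delta=\delta_1/2$. By regularity of Haar measure and Urysohn's lemma, there are Baire sets $B_i\subseteq S_i$ with
\[
\mu_{S_i}(X_i\,\triangle\,B_i)<\min\{\varepsilon/2,\ \delta_1/(2m)\}.
\]
Then $\mu_S(\bigcap_i\pi_i^{-1}(B_i))<\delta_1$, so the Baire case provides sets $B_i'$ of measure less than $\varepsilon/2$. The sets $X_i'=X_i\setminus(B_i\setminus B_i')$ have measure less than $\varepsilon$ and satisfy $X_i\setminus X_i'\subseteq B_i\setminus B_i'$, as required.

Finally, we may assume $\varepsilon\le 1$ and pass to the trivial group for each $i$ with $X_i=S_i$, as in the finite case. A subset of the trivial group of measure less than $1$ is empty.
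\end{proof}

\section{Conclusions and final comments}\label{s.final}

\paragraph{The hypergraph lemma is a special case of Theorem~\ref{t.vena}.}
Let $m\ge2$, and identify $V_0\times\dots\times V_m$ with $G=\Z_{|V_0|}\times\dots\times\Z_{|V_m|}$. Let $p_i:G\to G$ set the coordinate in $V_i$ to zero, and let
\[
T=\{(p_1(g),\dots,p_m(g)):g\in G\}.
\]
The homomorphism $\sigma(\mathbf x)=p_1(x_1)+x_2-p_1(x_2)$ recovers $g$ from the corresponding point of $T$. So $|T|=|G|$, and $T$ is the kernel of $A(\mathbf x)=(x_i-p_i(\sigma(\mathbf x)))_{i\in[1,m]}$. Given $i$-cylinders $E_i$, apply Theorem~\ref{t.vena} to $X_i=p_i(E_i)$ and put $R_i=p_i^{-1}(X_i')$. This yields Theorem~\ref{t.hyp} with $\delta_0(m,\eta)=\delta(m,\eta)$.

\paragraph{Bounds.}
The hypergraphs in \cite{Ven} have uniformity quadratic in $m$, whereas ours have uniformity $m$. In fact $m-1$ is enough. For $m\ge 2$ and $\eta\le 1$, let $\delta_*(m,\eta)$ be the largest constant in $(0,1]$ for which Theorem~\ref{t.hyp} holds when $|V_0|=1$. This case is the partite removal lemma for the $(m-1)$-uniform simplex, and for $m=3$ it is the Triangle Removal Lemma.

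One can then take $\delta_0(m,\eta)=\frac\eta2\,\delta_*(m,\frac\eta2)$. To see this, slice $\Omega$ according to the coordinate in $V_0$. The slices in which $\bigcap_iE_i$ has density at least $\delta_*(m,\eta/2)$ form a proportion less than $\eta/2$ of all slices. Put these entirely in $R_1$, and apply the case $|V_0|=1$, with $\eta/2$, to each remaining slice.

Together with the previous paragraph, this shows that for $m\ge2$ and $\varepsilon\le1$ the largest $\delta(m,\varepsilon)\in(0,1]$ for which Theorem~\ref{t.vena} holds satisfies
\[
\frac{\varepsilon}{2m}\,\delta_*\Big(m,\frac{\varepsilon}{2m}\Big)\le\delta(m,\varepsilon)\le\delta_*(m,\varepsilon).
\]
Thus removal for all systems in $m$ variables and removal for the simplex on $m$ vertices have essentially the same bounds.

\paragraph{Scope.}
In a non-abelian group, the solutions of an equation such as $x_1x_2x_3=1$ need not form a coset of a subgroup. Theorem~\ref{t.main} therefore does not cover the non-abelian result of \cite{KSV1}. We have also made no use of the general theory of representable systems in \cite{Ven}, which applies to configurations with no group structure, such as patterns in permutations.

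\end{document}
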